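\documentclass[aps,prd,onecolumn,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb}
\begin{document}

\title{Gravitational radiation from a particle in eccentric orbit around a black hole:\\
Ultimate accuracy of the post-Newtonian expansion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A test mass follows a bound geodesic, of eccentricity $e$ and semilatus rectum $pM$, around a Schwarzschild black hole of mass $M$. The post-Newtonian expansion of its gravitational-wave luminosity has so far been assessed by comparing finitely many orders with numerical data. We treat all orders analytically. For every $0<e<1$ we prove that the coefficient at $N$th post-Newtonian order is $(N/\ln N)^N\exp[-N+o(N)]$. The expansion therefore diverges for every eccentric orbit, however wide. We also prove that as $p\to\infty$, the best relative accuracy that a truncation can guarantee is $p^{-p[1+o(1)]}$, and that it is reached at the order $N\sim p\ln p$. These laws do not depend on $e$. They are caused by the periastron advance, which drives the frequencies of high multipoles through zero. Finally, the known formula for the leading logarithms implies that for eccentric binaries of any mass ratio, the expansion diverges at almost every orbital frequency.
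\end{abstract}
\maketitle

The waves from an inspiraling compact binary are measured by correlating the detector output with theoretical templates, which must stay in phase with the signal over many thousands of cycles. The phase is governed by the gravitational-wave luminosity, and most analytical knowledge of the luminosity takes the form of a post-Newtonian (PN) expansion in the orbital velocity $v$. It is therefore important to know how accurate this expansion can be made.

Poisson \cite{Poisson} examined this problem for a test mass in circular orbit, whose luminosity can be computed numerically. With the corrections given in his erratum, he found that the overlap between template and signal comes close to unity as the order is raised to $v^{11}$. The series has since been carried to 22PN order for circular orbits \cite{Fujita} and to 19PN order for eccentric ones \cite{Munna}, and eccentric orbits of a rotating hole have also been treated \cite{Castillo}. Regions of validity have been estimated from the known terms \cite{YunesBerti}, and the multipole sum has been found to converge when each multipole is kept to low order \cite{Simone}. Parra-Martinez and Zhou \cite{PMZ} recently computed individual circular-orbit modes to 500PN order. They found a finite domain of convergence for each, limited by a branch point of the renormalized angular momentum. For the complete luminosity, recent discussions \cite{Rahman,Sun} leave open both the convergence of the series and the optimal order of truncation.

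In this paper we answer both questions for a test mass on an eccentric orbit of a nonrotating black hole. We shall find that the improvement seen at the known orders does not continue indefinitely. The series diverges, and for wide orbits its optimal order and its smallest error can both be calculated. The mechanism differs from that of Ref.~\cite{PMZ}, and it does not operate on circular orbits.

We set $G=c=M=1$, $f=1-2/r$, and $v=p^{-1/2}$; for a circular orbit this $v$ is the variable of Ref.~\cite{Poisson}. The orbit is given by \cite{CKP}
\begin{equation}
r=\frac{p}{1+e\cos\chi},\qquad
\frac{d\phi}{d\chi}=(1-6v^2-2ev^2\cos\chi)^{-1/2},\qquad
\frac{dt}{d\chi}=\frac{[(1-2v^2)^2-4e^2v^4]^{1/2}}{v^3f\,(1+e\cos\chi)^2}\,\frac{d\phi}{d\chi}.
\label{orbit}
\end{equation}
Let $u^a$ be the four-velocity, $\Omega$ the radial frequency, and $2\pi k$ the periastron advance per radial period. The quantities $\Omega/v^3$, $k$, $\phi$, $\Omega t$, $u^t$, $u^r/v$, and $ru^\phi/v$ are analytic in $v^2$ near zero. They are also analytic in $\chi$ near the strip $|{\rm Im}\,\chi|\le\ln(1/e)$, in which ${\rm Re}(1+e\cos\chi)\ge(1-e^2)/2$. In particular,
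\begin{equation}
k=3v^2+\bigl(\tfrac{27}{2}+\tfrac34e^2\bigr)v^4+O(v^6).
\label{k}
\end{equation}
The letter $e$ always denotes the eccentricity, which is fixed in $(0,1)$. From here on $C$ and $c$ are positive constants whose values may change from line to line. They depend only on $e$, and all estimates are uniform for $e$ in a compact subset of $(0,1)$.

Let $P(v)$ be the averaged luminosity at infinity, divided by its quadrupole-formula value \cite{PetersMathews}. The latter is proportional to $\mu^2v^{10}$, where $\mu$ is the particle's mass. The post-Newtonian approximations to $P$ are
\begin{equation}
P_n(v)=\sum_{n'=0}^{n}a_{n'}(\ln v)\,v^{n'},
\label{Pn}
\end{equation}
where the $a_n(L)$ are polynomials, and $n=2N$ is the $N$PN order. We measure their accuracy by the largest error made on orbits at least as wide as a given one,
\begin{equation}
\Delta_n(p)=\sup_{0<v\le p^{-1/2}}|P(v)-P_n(v)|.
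\end{equation}
This measure gives no credit for an accidental agreement at one velocity.

Our first result concerns the coefficients. As the integer $N$ tends to infinity, uniformly for real $|L|\le N^{1/7}$,
\begin{equation}
a_{2N}(L)=\Bigl(\frac{N}{\ln N}\Bigr)^{N}\exp[-N+o(N)],\qquad
|a_{2N+1}|\le a_{2N},\qquad |a_{2N-1}|\le N^{-7/4}a_{2N}.
\label{A}
\end{equation}
Hence \emph{$P_n(v)\to+\infty$ as $n\to\infty$, for every bound eccentric orbit}. Our second result concerns the error. If $p\to\infty$ and $n/(2p\ln p)\to z$, with $0<z<\infty$, then
\begin{equation}
\ln\Delta_n(p)=[\,z\ln z-z+o(1)\,]\,p\ln p.
\label{B}
\end{equation}
Moreover, when all orders are allowed to compete,
\begin{equation}
\min_{n\ge0}\Delta_n(p)=p^{-p[1+o(1)]},\qquad n_{\rm opt}=[2+o(1)]\,p\ln p,
\label{C}
\end{equation}
where $n_{\rm opt}$ is any order at which the minimum is attained.

A remark on scope is in order. These statements concern the ordinary expansion in $v$ at fixed $e$, and not its resummations. We also do not evaluate the constants hidden in the error terms. The growth (\ref{A}) may well set in far beyond the orders computed so far.

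The proof has three stages. We first solve the radial equation at low frequency, with errors that are uniform in the multipole order. We then continue each mode of the luminosity to complex $v$ and locate its singularities. Finally we express $a_n$ as an integral over the resulting cuts, a device familiar from the large-order analysis of Bender and Wu \cite{BenderWu}.

We begin with the mode sum. The waves of multipole $(\ell,m)$, $\ell\ge2$, have frequencies
\begin{equation}
\omega=\Omega\kappa,\qquad \kappa=j+mk(v),\qquad j\in\mathbb Z.
\end{equation}
Let $X$ solve the Regge-Wheeler equation
\begin{equation}
\frac{d^2X}{dr_*^2}=(V-\omega^2)X,\qquad
V=f\Bigl[\frac{\ell(\ell+1)}{r^2}-\frac6{r^3}\Bigr],\qquad r_*=r+2\ln(r/2-1),
\label{RW}
\end{equation}
with $X\propto\exp(-i\omega r_*)$ at the horizon. Let ${\cal A}$ be the coefficient of $\exp(-i\omega r_*)$ in $X$ at infinity. By Green's identity, the amplitude of an outgoing wave is the overlap of the stress-energy tensor with a vacuum perturbation \cite{Green}. The luminosity is then
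\begin{equation}
\dot E=4\pi\mu^2\sum_{\ell mj}\frac{(\ell-2)!}{(\ell+2)!}\,
|{\cal A}|^{-2}\,\bigl|\langle I\exp(i\omega t-im\phi)\rangle\bigr|^2 ,
\label{flux}
\end{equation}
where the brackets denote a time average, and their argument is $h_{ab}u^au^b/u^t$ for the vacuum perturbation $h_{ab}$ built from $X$.

To write $I$ explicitly, let $Y$ and $Y_\theta$ be the values of $Y_{\ell m}$ and $\partial_\theta Y_{\ell m}$ at $(\pi/2,0)$. One of the two always vanishes. The addition theorem gives $|Y|\le C\ell^{1/2}$ and $|Y_\theta|\le C\ell^{3/2}$, and $|Y|\ge c$ when $|m|=\ell$. With $\beta=(\ell-1)(\ell+2)/2$, and a subscript $r$ for a radial derivative, the standard Regge-Wheeler-gauge expressions \cite{RWZ} give
\begin{align}
u^tI&=Y\Bigl\{H\bigl[f(u^t)^2+(u^r)^2/f\bigr]+2H_1u^tu^r+K(ru^\phi)^2\Bigr\}
+Y_\theta\bigl[f(rX)_r\,u^t+i\omega rXu^r/f\bigr]u^\phi,\nonumber\\
K&=f\Psi_r+\Bigl[\frac{\beta+1}{r}-\frac{3f}{r(\beta r+3)}\Bigr]\Psi,\qquad
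H=rK_r-\Bigl(\beta+\frac3r\Bigr)\Psi_r+\frac{3\Psi}{r^2},\nonumber\\
H_1&=i\omega\Bigl[r\Psi_r+\frac{\beta r^2-3\beta r-3}{(r-2)(\beta r+3)}\Psi\Bigr],\qquad
\Psi=\frac{\bigl[\beta(\beta+1)+\frac{9f}{r(\beta r+3)}\bigr]X+3fX_r}{\beta(\beta+1)-3i\omega}.
\label{I}
\end{align}
Here $\Psi$ is the Zerilli function. As a check on the normalization, $|X/{\cal A}|\simeq2|\omega r|^3/15$ for $\ell=2$ gives $\dot E=32\mu^2r^4\Omega^6/5$ on a wide circular orbit.

The Zerilli potential is $f[2(\beta+1)/r^2+O(r^{-3})]$, uniformly in $\ell$. When it is used to eliminate $\Psi_{rr}$, the terms $\beta\Psi_r$ in $H$ cancel, and both $H$ and $K$ have the leading term $(\beta+1)X/r$. For small $v$, and for $\omega$ either real or small, we obtain
\begin{equation}
I=\tfrac12\ell(\ell+1)\,Y\,[1+O(v^2)]\,\frac Xr
+O\Bigl((|Y|+|Y_\theta|)(1+|\omega r|)^3\bigl(|X/r|+|X_r|\bigr)\Bigr).
\label{Iest}
\end{equation}

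We now turn to the low-frequency behavior of $X$ and ${\cal A}$. At fixed $\ell$ its structure is known from the work of Mano, Suzuki, and Takasugi \cite{MST}, and it underlies recent resummations of tail effects \cite{Tails}. We need uniformity in $\ell$, which we obtain from a normal form of Poincar\'e-Dulac type \cite{IY}. Fix a small number $\delta$, independent of $\ell$, and define
\begin{equation}
\sigma=-i\omega,\quad \lambda=\ell+\tfrac12,\quad r=\frac{(1+\xi)^2}{2\xi},\quad
\zeta=\frac{\sigma}{2\xi},\quad x=\ln\frac\delta\xi,\quad g=\frac{\sqrt f}{r},\quad y=g^{1/2}X ,
\end{equation}
with $\xi\to0$ at infinity. With a prime denoting $d/dx$, Eq.~(\ref{RW}) becomes
\begin{equation}
y''=(\lambda^2+q)y,\qquad q=q_0(\xi)+\zeta^2\frac{(1+\xi)^6}{(1-\xi)^2}
=q_0+\zeta^2(1+8\xi+30\xi^2+\cdots).
\label{y}
\end{equation}
The function $q_0=(g^{1/2})''/g^{1/2}-1/4-6/r$ is analytic for $|\xi|<1$, vanishes at $\xi=0$, and does not depend on $\ell$. The vector $\vec y$ with components $y_\pm=(y\pm y'/\lambda)/2$ obeys
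\begin{equation}
\vec y\,'=(\lambda\tau+B)\vec y,\qquad
\tau=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad
B=\frac q{2\lambda}\begin{pmatrix}1&1\\-1&-1\end{pmatrix}.
\end{equation}

Give a power series $\sum c_{ab}\xi^a\zeta^b$ the norm $\sum|c_{ab}|\delta^{a+b}$, and give matrices the associated row-sum norm. Then $\|B\|=O(\delta/\lambda)$. The operator ${\cal L}=\zeta\partial_\zeta-\xi\partial_\xi-\lambda[\tau,\cdot\,]$ multiplies each monomial in each matrix entry by one of the \emph{integers} $b-a$ and $b-a\mp2\lambda$. The projection $\Pi$ onto its kernel, and its inverse on the remaining monomials, therefore have norm at most one. For small $\delta$ the equation
\begin{equation}
S={\cal L}^{-1}(1-\Pi)\bigl\{B(1+S)-S\,\Pi[B(1+S)]\bigr\}
\end{equation}
is thus solved by contraction in the ball $\|S\|\le2\|B\|$. Put $T=1+S$ and $R=\Pi(BT)$. Since ${\cal L}$ is a derivation, $\Pi(SR)=(\Pi S)R=0$, and so ${\cal L}T=BT-TR$. This says that $T$ transforms the system into one with matrix $\lambda\tau+R$. Furthermore, ${\cal L}R=0$ says that $R=\exp(\lambda\tau x)R_0\exp(-\lambda\tau x)$, where $R_0(\sigma)$ is the value of $R$ at $\xi=\delta$. For $|\xi|,|\zeta|\le\delta$ the general solution is consequently
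\begin{equation}
\vec y=T(\xi,\zeta)\exp(\lambda\tau x)\exp(xR_0)\,\vec y_0 ,
\label{normal}
\end{equation}
with constant $\vec y_0$. Both $T-1$ and $R$ have norm $O(\delta/\lambda)$. They have real coefficients and are even in $\zeta$.

Three properties of $R_0$ will be needed:
\begin{equation}
R_0=O(\sigma^2),\qquad |(R_0)_{12}|\le(C|\sigma|)^{2\ell+2},\qquad
\gamma\equiv(R_0)_{11}=-\frac{15\omega^2}{4\lambda}\,[1+O(1/\lambda)].
\label{R0}
\end{equation}
To see the first, note that at $\omega=0$ Eq.~(\ref{RW}) has a polynomial solution, and a second solution which is a power series in $1/r$. Both are single valued around $\xi=0$. Hence $\exp[2\pi iR_0(0)]=1$, and the small matrix $R_0(0)$ vanishes; evenness then gives $R_0=O(\sigma^2)$. The second property holds because $R_{12}$ contains only monomials with $b=a+2\ell+1$ and $b$ even. The third follows from $R=\Pi B+O(\lambda^{-2})$ and $(\Pi B)_{11}=30\xi^2\zeta^2/(2\lambda)$, together with Schwarz's lemma. It agrees with the known large-$\ell$ shift of the renormalized angular momentum.

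We next impose the boundary condition at the horizon, for complex $|\sigma|\le c$. Write $X=\exp(\sigma r_*)F$, with $F$ regular at $r=2$ and analytic in $\sigma$. Then $(fF_r)_r+2\sigma F_r=(V/f)F$. Integrating once, with the factor $\exp(2\sigma r_*)$, and using Hardy's inequality, we get $\|F_r\|\le C\ell^2\|F\|$ in $L^2(2,r_0)$, where $r_0$ corresponds to $\xi=\delta$. Since $V/f\ge c\ell^2$ on this interval,
\begin{equation}
{\rm Re}\,(fF_r\bar F)\big|_{r_0}=\int_2^{r_0}\Bigl[f|F_r|^2+\frac Vf|F|^2-2\,{\rm Re}(\sigma F_r\bar F)\Bigr]dr>0
\end{equation}
for small $\sigma$, uniformly in $\ell$. It follows that ${\rm Re}(y'/y)\ge-1$ at $r_0$, and hence that $|y_-/y_+|\le(\lambda+1)/(\lambda-1)\le7/3$. We may therefore normalize $X$ by choosing
\begin{equation}
\vec y_0=(2\delta)^{-\lambda}\binom{1}{c_{\rm in}(\sigma)},
\label{in}
\end{equation}
where $c_{\rm in}$ is analytic and $|c_{\rm in}|\le3$.

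For the boundary condition at infinity we consider Eq.~(\ref{y}) on the half-line $\zeta\ge\delta$, with $\xi=\sigma/(2\zeta)$. There $\zeta^{1/2}y$ obeys an equation in $\zeta$ with potential $1+4\sigma/\zeta+O(\ell^2/\zeta^2)$. Volterra iteration gives a solution $y_{\rm up}\sim\zeta^{-1/2-2\sigma}\exp(-\zeta)$ which is analytic in $\sigma$. At $\zeta=\ell$ it is bounded, with its derivative, by $C^\ell$. Gronwall's inequality then gives the bound $(C\ell)^\ell$ at $\zeta=\delta$.

Because ${\rm Re}(\lambda^2+q)>0$ on the half-line, an integration by parts shows that ${\rm Re}(y_{\rm up}'\bar y_{\rm up})<0$, which means that $|y_+|<|y_-|$. At $\zeta=\delta$ we can thus write $T^{-1}\vec y_{\rm up}={\cal N}(\sigma)\,(c_{\rm up},1)$, with $|c_{\rm up}|\le2$ and $0<|{\cal N}|\le(C\ell)^\ell$. At $\sigma=0$ the solution is the Bessel function $(2/\pi)^{1/2}K_\lambda(\zeta)$, so that $|{\cal N}(0)|\ge(c\ell)^\ell$. Harnack's inequality, applied to $\ln[(C\ell)^\ell/|{\cal N}|]$, extends this lower bound to a disk of fixed radius.

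For $\sigma>0$, the solution of Eq.~(\ref{RW}) which behaves as $\exp(-\sigma r_*)$ at infinity corresponds to $y=\sigma^{1/2}\exp(-\sigma)(2\sigma)^{2\sigma}y_{\rm up}$. Evaluating its Wronskian with $X$ at $\zeta=\delta$ gives
\begin{equation}
2i\omega{\cal A}=\sigma^{-\ell}(2\sigma)^{2\sigma}\,{\cal W}(\sigma)\,\Theta\bigl(\sigma,\ln(2\delta^2/\sigma)\bigr),\qquad
\Theta(\sigma,x)=\Bigl(1,\;-c_{\rm up}\Bigl[\frac{\sigma}{2\delta^2}\Bigr]^{2\ell+1}\Bigr)\exp(xR_0)\binom1{c_{\rm in}} .
\end{equation}
Here ${\cal W}=-2\lambda\delta^\lambda\exp(-\sigma)\,{\cal N}\det T$ is analytic, real for real $\sigma$, and of modulus $\ell^\ell\exp O(\ell)$. By Eq.~(\ref{R0}), $\Theta=\exp(\gamma x)[1+O((C|\sigma|)^{2\ell+1})]$ whenever $|\sigma|(1+|x|)\le c$. We continue to $\sigma=-i\omega$ with $\omega>0$, where $|(2\sigma)^{2\sigma}|=\exp(-\pi\omega)$, and find
\begin{equation}
|{\cal A}|^{-2}=\omega^{2\ell+2}G_\ell(\omega,\ln\omega),\qquad
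G_\ell(\omega,\Lambda)=\frac{4\exp(2\pi\omega)}{{\cal W}(\sigma){\cal W}(-\sigma)\,\Theta(\sigma,x_+)\Theta(-\sigma,x_-)},
\end{equation}
with $x_\pm=\ln2\delta^2-\Lambda\pm i\pi/2$. The function $G_\ell$ is analytic in two independent variables for $|\omega|(1+|\Lambda|)\le c$, and in this domain
\begin{equation}
G_\ell(\omega,\Lambda)=\Gamma_\ell(\omega)\exp(2\pi\omega+2\gamma\Lambda)\bigl[1+O\bigl((C|\omega|)^{2\ell+1}\bigr)\bigr],\qquad
|\Gamma_\ell|=\ell^{-2\ell}\exp O(\ell).
\label{G}
\end{equation}
The factor $\Gamma_\ell$ is analytic, even, and positive for real $\omega$. This completes the first stage.

We now continue the modes to complex $v$. The modes $(m,j)$ and $(-m,-j)$ radiate equally, so we keep only those with $j\ge1$, or with $j=0$ and $m\ge1$. We label them by $\alpha=(\ell,m,j)$. Logarithms of $v$ occur in two places, and in both we replace $\ln v$ by an independent real parameter $L$. The first is the factor $\exp(xR_0)$ of Eq.~(\ref{normal}), where on the orbit $x=-2\ln v+{}$(an analytic function). The second is the argument of $G_\ell$, which becomes
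\begin{equation}
\Lambda=3L+\ln(\Omega/v^3)+\ln\kappa\quad(j\ge1),\qquad \Lambda=5L+\ln(\omega/v^5)\quad(j=0).
\label{Lambda}
\end{equation}
(The special role of the modes with $j=0$ was noted in Ref.~\cite{MEHF}.) The contribution of a mode to $P$ then takes the form
\begin{equation}
P_\alpha(v,L)=C_0\,v^{2\ell-4}\kappa^{2\ell+2}Z_\alpha(v)\overline{Z_\alpha(\bar v)}\,G_\ell(\omega,\Lambda),\qquad
Z_\alpha=\sqrt{\frac{(\ell-2)!}{(\ell+2)!}}\Bigl(\frac\Omega{v^3}\Bigr)^{\ell+1}v^{2\ell}\langle I\exp(i\omega t-im\phi)\rangle,
\label{mode}
\end{equation}
where $C_0>0$ depends only on $e$. The coefficient $a_n(L)$ is the sum over $\alpha$ of the Taylor coefficients of $P_\alpha$ at fixed $L$. Its degree is at most $n/6$, because each $L$ comes with a factor $R_0=O(v^6)$.

Let $\rho$ be small, and put $J=\rho^{-5/2}$. We assume that
\begin{equation}
|L|\le\rho^{-1/3},\qquad n\le\rho^{-9/4}.
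\label{cond}
\end{equation}
We call a mode \emph{low} if $\ell+j\le J$, and \emph{high} otherwise. For a low mode and $|v|\le\rho$ we have $|\omega|(1+|L|+|\Lambda|)=O(\rho^{1/6})$, so the low-frequency estimates apply.

The orbit may lie at $|\zeta|>\delta$, outside the domain of Eq.~(\ref{normal}). However, the introduction of $L$ only changes the constant vector $\vec y_0$, so $y$ still solves Eq.~(\ref{y}), which extends it analytically along rays. The quantity $|y|+|y'|/(\lambda+C|\zeta|)$ grows with $x$ at a rate of at most $\lambda+C|\zeta|+C|\xi|$. Therefore $|X|+|rX_r|\le C^\ell|r|^{\ell+1}\exp(C|\zeta|)$, where $|\zeta|\le C|v|(j+\ell)$.

The integrand of $Z_\alpha$ is periodic in $\chi$, and $d(\Omega t)/d\chi>0$ for real $\chi$ at $v=0$. Moving the contour a small fixed distance upward therefore makes $|\exp(i\omega t-im\phi)|\le C^\ell\exp(-cj)$. Thus $|Z_\alpha|\le C^\ell\exp(-cj)$, and
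\begin{equation}
|P_\alpha|\le|v|^{2\ell-4}\,(C|\kappa|/\ell)^{2\ell+2}\exp(-cj)\le C\exp[-c(\ell+j)].
\label{bound}
\end{equation}
The last step uses $|\kappa|\le j+\ell$. For real $v>0$ and $\kappa>0$, the exact contribution of the mode is $P_\alpha(v,\ln v)$. If $\kappa<0$, the exact contribution contains $G_\ell(|\omega|,\ln|\omega|)$ instead, and it obeys the same bound.

The only singularities of a low mode in $|v|\le\rho$ come from $\ln\kappa$ in Eq.~(\ref{Lambda}). They lie at the resonances $j+mk(v)=0$, with $j\ge1$. Since $k$ is a univalent function of $v^2$ with real coefficients, the cuts $\kappa\le0$ are two opposite radial segments. They lie on the real axis if $m<0$, and on the imaginary axis if $m>0$. Suppose that the branch points are at $|v|=s\le\rho$. Then $j\le C\ell s^2$, so $|\kappa|\le C\ell|v|^2$ for $|v|\ge s$, and Eqs.~(\ref{k}) and (\ref{bound}) give
\begin{equation}
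|P_\alpha|\le(C|v|)^{6\ell}\quad(s\le|v|\le\rho),\qquad 3\ell\ge s^{-2}-C .
\label{weak}
\end{equation}

It remains to dispose of the high modes. Such a mode contributes to the series through order $n$ only if $2\ell-4\le n$. In that case $j>\ell$, so it has no branch point, and Eq.~(\ref{bound}) holds for $|v|\le(\ell+j)^{-2/5}$. By Cauchy's estimate and $n\le J^{9/10}$, these modes change each coefficient by at most
\begin{equation}
\sum_{h>J}Ch^{2+2n/5}\exp(-ch)\le\exp(-cJ).
\label{high}
\end{equation}

Their exact contribution requires a bound that is valid at all real frequencies. Put $\hat X=X/{\cal A}$ and ${\cal H}=|d\hat X/dr_*|^2+(\omega^2-V)|\hat X|^2$. Flux conservation gives ${\cal H}\le4\omega^2$ at $r_*=\pm\infty$. Since $d{\cal H}=-|\hat X|^2dV$ and $V$ has a single maximum, ${\cal H}\le4\omega^2$ everywhere. Hence $|\hat X|^2\le8$ where $V\le\omega^2/2$, and $|d\hat X/dr_*|\le2|\omega|$ where $V\le\omega^2$. The region $V\ge\omega^2/2$ has length at most $C\ell/|\omega|$ in $r_*$. Where $V\ge\omega^2$, $|\hat X|$ is convex, because
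\begin{equation}
d^2|\hat X|/dr_*^2\ge(V-\omega^2)|\hat X|.
\label{convex}
\end{equation}
Together these facts give $|\hat X|\le C\ell$ for all $r>2$.

Now let $C_1$ be a large constant and let $v>0$ be small. If $j\ge C_1\ell$ we shift the $\chi$ contour as before. By Gronwall's inequality $\hat X$ grows by at most $\exp(C\ell+Cvj)$, and the factor $\exp(-cj)$ prevails. If $j<C_1\ell$, then $V-\omega^2\ge c\ell^2/p^2$ between half the periastron radius and twice the apastron radius. Equation (\ref{convex}) then gives $|\hat X|\le C\ell\exp(-c\ell)$ near the orbit. In both cases Eq.~(\ref{RW}) controls the derivative, and the exact contribution is at most $v^{-C}\exp[-c(\ell+j)]$. When $L=\ln v$ obeys Eq.~(\ref{cond}), the sum over high modes is again at most $\exp(-cJ)$.

We can now bound the truncation error. Suppose that $0<v\le\rho/2$, and that $L=\ln v$ and $n$ obey Eq.~(\ref{cond}). We claim that
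\begin{equation}
|P-P_{n-1}|\le C(v/\rho)^n+Cn\,U_nv^n+(Cv^2)^{1/v^2}+\exp(-cJ),\qquad
U_n=\sup_{w\ge1}w^{n/2}(C/w)^w .
\label{rem}
\end{equation}
The first term is Cauchy's estimate for the low modes without branch points in the disk. The last term accounts for the high modes. For a mode with branch points at $|v|=s$, Cauchy's estimate and Schwarz's lemma on that circle bound the error by $(n+1)(Cs)^{6\ell}(v/s)^n$. If $s\le v$ we must add the exact contribution, which is at most $(Cv)^{6\ell}$. By Eq.~(\ref{weak}), $(Cs)^{6\ell}\le2^{-\ell}(C/w)^w$ at $w=s^{-2}$, and the same holds with $v$ in place of $s$ when $s\le v$. Each $\ell$ has $O(\ell^2)$ such modes, so summation gives the two middle terms.

With $\rho=v^{1/2}$, Eq.~(\ref{rem}) gives $P-P_{n-1}=O(v^{n/2})$ for every fixed $n$. Our series is therefore the asymptotic expansion of $P$. For large $n=2N$, with $N$ an integer or a half-integer, the supremum in $U_n$ is attained at $w\sim N/\ln N$, and
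\begin{equation}
U_{2N}=(N/\ln N)^N\exp[-N+o(N)].
\label{U}
\end{equation}

We come to the third stage, the proof of Eq.~(\ref{A}). The difficulty is to exclude cancellations among the many cuts. Let
\[
w_0=N/\ln N,\qquad \rho=2w_0^{-1/2},\qquad n\in\{2N-1,2N,2N+1\}.
\]
The conditions (\ref{cond}) then hold for $|L|\le N^{1/7}$ and large $N$. We expand the Cauchy contour of each low mode to $|v|=\rho$, and obtain
\begin{equation}
a_n=\sum_{m<0}\int_{\rm cut}\bigl[D_\alpha(s)+(-1)^nD_\alpha(-s)\bigr]\frac{ds}{s^{n+1}}
+(\text{imaginary cuts})+O(\rho^{-n}).
\label{disp}
\end{equation}
Here $2\pi iD_\alpha$ is the jump of $P_\alpha$ on crossing a cut counterclockwise. On a real cut this crossing takes ${\rm Im}\,\Lambda$ from $\pi$ to $-\pi$. Only large $\ell$ have cuts in the disk, and Eqs.~(\ref{R0}) and (\ref{G}) give
\begin{equation}
D_\alpha=-2\gamma\,P_\alpha\big|_{\Lambda\to{\rm Re}\,\Lambda}\,[1+O(\omega)].
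\label{D}
\end{equation}
On the imaginary cuts the same formula holds up to a sign.

On the real axis $\gamma<0$, and the other factors in Eq.~(\ref{mode}) are nonnegative. \emph{All real cuts therefore have $D_\alpha\ge0$.} Moreover, the substitution $(v,\chi)\to(-v,-\chi)$ reverses $\omega$, $\omega t$, $\phi$, and $u^\phi$, and preserves $r$, $u^t$, and $u^r$. By Eq.~(\ref{I}) it turns the integrand of $Z_\alpha$ into plus or minus its complex conjugate. Thus $|Z_\alpha(-s)|=|Z_\alpha(s)|$, and
\begin{equation}
D_\alpha(-s)=D_\alpha(s)[1+O(\omega)].
\label{parity}
\end{equation}

To locate the dominant cuts, we parametrize them by $w=3/|k|$, so that $jw\le3|m|\le3\ell$. Equation (\ref{k}) gives
\begin{equation}
|v|^{-2}=w\pm\bigl(\tfrac92+\tfrac14e^2\bigr)+O(1/w),
\label{w}
\end{equation}
with the upper sign on the real axis and the lower sign on the imaginary axis. By Eq.~(\ref{weak}),
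\begin{equation}
|D_\alpha|\,|v|^{-n}\le w_0^N\exp\Bigl\{N\Bigl[\ln\frac w{w_0}-(1-o(1))\frac{3\ell}{w_0}\Bigr]\Bigr\}.
\label{peakbound}
\end{equation}
For $w\le3\ell$ the function $\ln(w/w_0)-3\ell/w_0$ has the maximum value $-1$, attained only at $w=3\ell=w_0$. Choose $0<\eta\le1/10$ so small that $\exp[-1/(3\eta)]\le e/2$, and define the \emph{peak} by $|w/w_0-1|\le\eta$ and $|3\ell/w_0-1|\le\eta$. The number of low modes is polynomial in $N$. The peak therefore contributes at most $w_0^N\exp[-N+o(N)]$, and the rest of the cuts at most $w_0^N\exp[-(1+c)N]$. The term $O(\rho^{-n})$ also obeys the latter bound, since $\ln4>1$.

In the peak we have $j=1$, $|\kappa|\le3\eta$, and $\ell|v|^2=O(1)$. Hence $\omega=O(v^3)$ and $\zeta=O(v)$. Since $\ell\omega\to0$, the bound on $\ln|\Gamma_\ell|$ in Eq.~(\ref{G}) implies $G_\ell=\Gamma_\ell(0)[1+o(1)]$. Equations (\ref{normal}) and (\ref{in}) give $X=r^{\ell+1}\exp(-\ell/r)[1+o(1)]$ and $rX_r=O(\ell X)$. For $0\le{\rm Re}\,\chi\le2\pi$ the quantities $\ell/r$, $\omega t$, and $m(\phi-\chi)$ are bounded. Equation (\ref{Iest}) now yields
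\begin{equation}
Z_\alpha=(1-e^2)^{3\ell/2}\int_0^{2\pi}{\cal U}_\alpha(\chi)\,\frac{\exp(-im\chi)}{(1+e\cos\chi)^\ell}\,d\chi ,
\end{equation}
where ${\cal U}_\alpha$ is periodic, analytic, and $O(\ell^{1/2})$ near the strip $|{\rm Im}\,\chi|\le\ln(1/e)$. For $m=-\ell$ the first term of Eq.~(\ref{Iest}) dominates, and $c\le|{\cal U}_\alpha/Y|\le C$ there.

We move the contour to the edge of the strip on which $|\exp(-im\chi)|=e^{|m|}$. On this edge $|1+e\cos\chi|\ge(1-e^2)/2$, with equality only at ${\rm Re}\,\chi=\pi$. For $m=-\ell$ that point is a nondegenerate saddle, because at $\chi=\pi+\theta+i\ln(1/e)$,
\[
\frac{\exp(i\chi)}{1+e\cos\chi}=\frac{-2e}{1-e^2-[1-\exp(-i\theta)]^2}=\frac{-2e}{1-e^2+\theta^2+O(\theta^3)}.
\]
A direct estimate for general $m$, and Laplace's method for $m=-\ell$, give
\begin{equation}
|Z_{\ell m1}|\le C\ell^{1/2}e^{|m|-\ell}\bigl(2e\sqrt{1-e^2}\bigr)^\ell,\qquad
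|Z_{\ell,-\ell,1}|\ge c\,\ell^{-1/2}\bigl(2e\sqrt{1-e^2}\bigr)^\ell .
\label{Z}
\end{equation}

Let $\Sigma$ be the sum of the integrals $\int D_\alpha(s)s^{-2N-1}ds$ over the positive real cuts in the peak. By positivity we may bound it from below with a single mode. Take $\ell=-m=\lceil w_0/3\rceil$, and keep the part of the cut on which $1\le|\kappa|\ln N\le2$. There $w=w_0[1+o(1)]$, and Eqs.~(\ref{G}), (\ref{mode}), (\ref{D}), and (\ref{Z}) give
\[
D_\alpha\ge s^{2\ell}\Bigl(\frac{c}{\ell\ln N}\Bigr)^{2\ell}=\exp[-N+o(N)].
\]
Together with Eq.~(\ref{peakbound}), this proves that $\Sigma=w_0^N\exp[-N+o(N)]$.

The imaginary cuts have no definite sign, so we must show that they are smaller. We compare the mode $(\ell,m,1)$, $m>0$, with the mode $(\ell,-\ell,1)$ at the same $w$ in the peak. Their values of $|\kappa|$ are $3m/w-1$ and $3\ell/w-1$, and
\[
\Bigl(\frac{3m/w-1}{3\ell/w-1}\Bigr)^{2\ell}\le\exp\Bigl[-\frac{2(\ell-m)}{3\eta}\Bigr]\le(e/2)^{2(\ell-m)} .
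\]
This overcomes the factor $e^{2(m-\ell)}$ allowed by Eq.~(\ref{Z}). The sum of $|D_\alpha|$ over $m>0$ is therefore at most $C\ell^2D_{\ell,-\ell,1}$. On the other hand, Eq.~(\ref{w}) shows that the imaginary cuts lie slightly farther from the origin. Their weight $|v|^{-n}$ is smaller by a factor of at most $C\exp(-9N/w)\le CN^{-8}$. For $n=2N$ they contribute $O(N^{-6})\Sigma$, and we conclude that $a_{2N}=[2+o(1)]\Sigma$.

For odd $n$ the two real cuts cancel up to the relative error $O(\omega)=O(w_0^{-3/2})$ of Eq.~(\ref{parity}). Hence $|a_{2N\pm1}|\le Cw_0^{-3/2\pm1/2}\,\Sigma$. This proves Eq.~(\ref{A}).

We now deduce Eqs.~(\ref{B}) and (\ref{C}). Put $N_*=\lfloor p\ln p\rfloor$, and apply Eq.~(\ref{rem}) with $\rho=v^{9/10}$ at each $v\le p^{-1/2}$. For $n$ of order $N_*$ the conditions (\ref{cond}) hold, and the first and last terms are smaller than any power of $p^{-p}$. Equation (\ref{U}) and the inequality $z\ln z-z\ge-1$ then give the upper bound in Eq.~(\ref{B}). In particular,
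\begin{equation}
\Delta_{2N_*-1}(p)\le\exp[-N_*+o(N_*)].
\label{best}
\end{equation}

For the lower bound, set $v=p^{-1/2}$ and consider the terms of order at least $p^{1/3}$. By Eq.~(\ref{A}) the even terms are positive, and each odd term is negligible compared with either of its neighbors. A block of two or more consecutive terms thus sums to at least half of any even term that it contains. When $N/N_*\to z$, the term of order $2N$ equals $\exp\{[z\ln z-z+o(1)]N_*\}$. For $z\ne1$ this is much larger than the bound (\ref{best}).

We apply this observation to the block of terms which separates $P_n$ from $P_{2N_*-1}$. It proves Eq.~(\ref{B}) for $z\ne1$. The case $z=1$ follows from $\Delta_n(p)\ge\Delta_n((1+\epsilon)p)$, on letting $\epsilon\to0$. The same observation shows that for each $\epsilon>0$ there is an $\epsilon'>0$ such that
\begin{equation}
\Delta_n(p)\ge\exp[-(1-\epsilon')N_*]\qquad\text{if } n\ge p^{1/3}\text{ and }|n/(2N_*)-1|\ge\epsilon .
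\label{away}
\end{equation}

To complete the proof of Eq.~(\ref{C}) we show that $\Delta_n(p)\ge\exp(-p)$ for $n<p^{1/3}$. For bounded $n$ this is clear, since the error is asymptotic to the first nonzero omitted term. Otherwise let $2N$ be the first even integer above $n$, let $b=p^{1/2}$, and take $-2b\le L=\ln v\le-b$. Equation (\ref{rem}), with $\rho=(2b)^{-3}$, gives
\[
v^{1-2N}(P-P_n)=A_1(L)+A_2(L)\,v+O\bigl(v^2\exp[o(b)]\bigr),
\]
where $A_2=a_{2N}$, and $A_1$ is either $a_{2N-1}$ or zero. Let $\|\cdot\|$ now denote the maximum modulus on $[-2b,0]$; by Eq.~(\ref{A}), $\|A_2\|\ge1$. By Chebyshev's inequality \cite{BE}, each polynomial attains on any unit subinterval at least the fraction $(8b)^{-N}=\exp[-o(b)]$ of its norm. If $\|A_1\|\le\|A_2\|\exp(-3b/2)$, the second term dominates at some point of $[-b-1,-b]$. If not, the first term dominates at some point of $[-2b,-2b+1]$. In either case $\Delta_n(p)\ge\exp(-4Nb)\ge\exp(-p)$. Together with Eqs.~(\ref{B}) and (\ref{away}), this establishes Eq.~(\ref{C}).

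Why is the limiting error independent of the eccentricity? The proof suggests a simple picture. The periastron advances by $3/p$ of a turn per orbit, so the orbit nearly closes into a rosette with $\ell\simeq p/3$ petals. The corresponding multipole has a component whose frequency passes through zero as $p$ is varied. The tail logarithm $\ln\omega$ is singular at that point, and an expansion about $v=0$ cannot follow the mode through it. Near the resonance the mode carries a fraction of the luminosity of order $(v/\ell)^{2\ell}$, which is $p^{-p}$ up to a factor $\exp O(p)$. The eccentricity enters only through this last factor.

Circular orbits escape the mechanism. For $e=0$ only the modes with $j=m$ radiate, and $\kappa=m(1+k)$ does not vanish. The derivation of Eq.~(\ref{rem}) still applies, but the two middle terms are absent. Taking $\rho=2v$ and $n=\lfloor(p/4)^{9/8}\rfloor$ gives $\min_n\Delta_n(p)\le\exp(-cp^{9/8})$. We do not claim that this bound is sharp, but it is already smaller than every power of $p^{-p}$. Circular orbits, on which the expansion has usually been tested, thus overstate the accuracy that it can reach.

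The consequence for templates is direct. Consider a fixed stretch of an inspiral on which $0<e<1$. A template built from $P_n$ assigns to it the duration $\int|dE|/(\dot E_{\rm quad}P_n)$, where $\dot E_{\rm quad}$ is the quadrupole-formula luminosity. By Eq.~(\ref{A}) this duration, and with it the number of cycles, tends to zero as $n\to\infty$. This happens even if the orbital energy and the track in the $(p,e)$ plane are supplied exactly.

We end with binaries of comparable masses, for which the hope was expressed in Ref.~\cite{Poisson} that test-mass conclusions would survive. Here we rely on a published result, derived within post-Newtonian theory from the renormalization of the mass quadrupole \cite{GR,ME}. Let the bodies be nonspinning, let $e$ now be the time eccentricity, and let $v=(M\Omega_\phi)^{1/3}$, with $M$ the total mass and $\Omega_\phi$ the mean azimuthal frequency. Normalize the luminosity by its circular quadrupole-formula value. Then the coefficient of $v^{6d}$ is a polynomial of degree $d$ in $\ln v$, and for any mass ratio its leading coefficient is
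\begin{equation}
c_d=\frac1{d!}\Bigl(-\frac{1712}{105}\Bigr)^{d}\sum_{j\ge1}(j/2)^{2d}g_j(e),
\label{LL}
\end{equation}
where $g_j$ is the Peters-Mathews spectrum \cite{PetersMathews}.

This spectrum satisfies $g_j\ge j^2J_j(je)^2/36$, and Debye's asymptotic formula for the Bessel function gives $J_j(je)\ge c^j$ for large $j$. Keeping only the term $j=d$ in Eq.~(\ref{LL}), we find $|c_d|^{1/d}\ge cd$. By P\'olya's inequality \cite{BE}, a polynomial with this degree and leading coefficient has modulus at most $\epsilon$ only on a real set of measure at most $4(\epsilon/|c_d|)^{1/d}$. Fix $v_1>0$. The values of $\ln v\ge\ln v_1$ at which the term of order $v^{6d}$ has modulus at most one then form a set of measure $O(v_1^{-6}/d)$. Convergence requires $\ln v$ to lie in these sets for all large $d$, and such values have measure zero.

Given Eq.~(\ref{LL}), therefore, \emph{the post-Newtonian luminosity of an eccentric binary of any mass ratio diverges at almost every orbital frequency}. This argument does not determine the smallest error. Since periastron advance and tails are present at all mass ratios, we expect a law similar to Eq.~(\ref{C}), but we have proved it only for a test mass.

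\end{document}
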